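\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\begin{document}

\title[The Merino--Welsh conjecture fails for matroids: a short proof]
{A short proof that the Merino--Welsh conjecture fails for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x_0=2.2266\ldots$ be the largest root of $x^3=9(x-1)$. Beke, Cs\'aji,
Csikv\'ari and Pituk proved that whenever $0\leqslant x<x_0$, infinitely many
loopless and coloopless matroids satisfy
$$T_M(x,0)T_M(0,x)<T_M(1,1)^2.$$
We deduce this from the binomial theorem and the nonnegativity of the
coefficients of the Tutte polynomial. We use their matroids, but we need neither
the Tutte polynomials of these matroids nor Stirling's formula. At $x=2$ the
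proof comes down to $8<9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with no loops and no bridges. The conjecture of
Merino and Welsh \cite{MW} predicts that $G$ has at least as many acyclic
orientations as spanning trees, or else at least as many strongly connected
orientations as spanning trees. In terms of the Tutte polynomial it reads
$$\max(T_G(2,0),T_G(0,2))\geqslant T_G(1,1).$$
Conde and Merino \cite{CM} proposed to replace the maximum by the arithmetic or
the geometric mean. This gives the stronger additive and multiplicative versions.

All three statements make sense for matroids. If $M$ has ground set $E$ and rank
function $\rho$, then its Tutte polynomial is
\begin{equation}\label{def}
T_M(x,y)=\sum_{S\subseteq E}(x-1)^{\rho(E)-\rho(S)}(y-1)^{|S|-\rho(S)}.
\end{equation}
In particular, $T_M(1,1)$ counts the bases of $M$. Our proof quotes only one fact
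about $T_M$, a classical consequence of deletion and contraction: \emph{as a
polynomial in $x$ and $y$, it has nonnegative coefficients} \cite{BO,Crapo}. So it
is nondecreasing in each variable for $x,y\geqslant 0$.

The multiplicative version holds for lattice path matroids \cite{KMR} and for
split matroids \cite{FS}. Jackson \cite{Jackson} showed that
$T_M(x,0)T_M(0,x)\geqslant T_M(1,1)^2$ holds at $x=3$ for every loopless and
coloopless matroid. Beke, Cs\'aji, Csikv\'ari and Pituk discovered that at $x=2$
it can fail.

\begin{Th}[\cite{BCCP}]\label{two}
The inequality $T_M(2,0)T_M(0,2)<T_M(1,1)^2$ holds for infinitely many loopless
and coloopless matroids $M$.
\end{Th}

As they note, the direct sum of such a matroid with its dual violates all three
versions of the conjecture. Their full result concerns every $x$ below the largest
root $x_0=2.2266\ldots$ of $x^3=9(x-1)$.

\begin{Th}[\cite{BCCP}]\label{main}
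For each $x\in[0,x_0)$, infinitely many loopless and coloopless matroids $M$
satisfy
$$T_M(x,0)T_M(0,x)<T_M(1,1)^2.$$
\end{Th}

This range is best possible. Jackson's constant $3$ was lowered in \cite{perm} and
\cite{Cs}, and finally to $x_0$ by Liu, whose work we know through the account of
Chen and Xie \cite{CX}. The latter paper gives a second proof of Liu's bound.

The proof of Theorem~\ref{main} in \cite{BCCP} starts from closed formulas for the
Tutte polynomial of a uniform matroid and of a thickening. It locates the dominant
term of each resulting sum, estimates it by Stirling's formula, and optimizes over
the ratio of rank to size. The recent papers \cite{CX,KMM} rely on that
computation, and we are not aware of another proof.

In this note we keep the matroids of \cite{BCCP} and remove the computation. We
bound $T_M(x,0)$ and $T_M(0,x)$ by values on the hyperbola $(x-1)(y-1)=1$, where
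the Tutte polynomial is well known to depend only on size and rank (see Jaeger,
Vertigan and Welsh \cite{JVW}). The rank cancels from the product of the two
bounds. We may therefore take whichever rank gives the most bases, and finish with
the standard remark that the largest term of a binomial expansion is at least the
average term.

\bigskip

\textbf{Organization of the paper.}
Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:intuition}
looks at the case $x=2$ and at the role of parallel pairs. In
Section~\ref{sec:remarks} we observe that the argument also gives counter-examples
over every field.

\section{Counter-examples}\label{sec:proof}

Let $N$ be a matroid on $E$. Its \emph{$2$-thickening} $N^{(2)}$ is the matroid on
$E\times\{1,2\}$ in which the rank of a set is the rank in $N$ of its projection
to $E$. Removing one element does not change the projection of the ground set, so
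$N^{(2)}$ has no coloops. It has no loops if $N$ has none. Following \cite{BCCP},
we will take $N$ to be the uniform matroid $U_{n,r}$, whose bases are all the
$r$-subsets of an $n$-set. The two lemmas, however, hold for all matroids.

\begin{Lemma}\label{axes}
If $N$ has $n$ elements and rank $r$, and $x>1$, then
$$T_N(x,0)\leqslant \frac{x^n}{(x-1)^{n-r}}
\qquad\text{and}\qquad
T_N(0,x)\leqslant \frac{x^n}{(x-1)^{r}}.$$
\end{Lemma}

\begin{proof}
Define $y>1$ by $y-1=(x-1)^{-1}$. By monotonicity, \eqref{def} and the binomial
theorem,
\begin{align*}
T_N(x,0)&\leqslant T_N(x,y)=\sum_{S\subseteq E}(x-1)^{r-|S|}
  =\frac{x^n}{(x-1)^{n-r}},\\
T_N(0,x)&\leqslant T_N(y,x)=\sum_{S\subseteq E}(x-1)^{|S|-r}
  =\frac{x^n}{(x-1)^{r}}.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{product}
If $N$ has $n$ elements, $M=N^{(2)}$ and $x>1$, then
$$T_M(x,0)T_M(0,x)\leqslant\left(\frac{x^3}{x-1}\right)^n.$$
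\end{Lemma}

\begin{proof}
We first check the familiar identity $T_M(x,0)=T_N(x,0)$. The sets
$S\subseteq E\times\{1,2\}$ with a given projection $A$ all have the rank of $A$,
and their signs $(-1)^{|S|}$ add up to $(-1-1+1)^{|A|}=(-1)^{|A|}$. So at $y=0$
their total contribution to \eqref{def} is the term of $A$ in $T_N(x,0)$.

Now $N$ and $M$ have the same rank $r$, and $M$ has $2n$ elements. Applying
Lemma~\ref{axes} to each of them gives
\[
T_M(x,0)T_M(0,x)=T_N(x,0)T_M(0,x)\leqslant
\frac{x^n}{(x-1)^{n-r}}\cdot\frac{x^{2n}}{(x-1)^{r}}
=\left(\frac{x^3}{x-1}\right)^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{two} and~\ref{main}]
By monotonicity it is enough to treat $x\in[2,x_0)$. For such $x$ we have
$x^3/(x-1)<9$, because $t^3-9(t-1)$ is convex on $[2,x_0]$, negative at $2$ and
zero at $x_0$.

Given $n\geqslant 1$, let $2^r\binom nr$ be a largest term of the sum
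$\sum_{j=0}^n2^j\binom nj=3^n$. Then $r\geqslant1$, so $M=U_{n,r}^{(2)}$ is
loopless and coloopless. A basis of $M$ consists of one element from each of $r$
of the $n$ pairs, and hence
$$T_M(1,1)=2^r\binom nr\geqslant\frac{3^n}{n+1}.$$
By Lemma~\ref{product}, for all sufficiently large $n$ we get
\[
T_M(x,0)T_M(0,x)\leqslant\left(\frac{x^3}{x-1}\right)^n
<\frac{9^n}{(n+1)^2}\leqslant T_M(1,1)^2.\qedhere
\]
\end{proof}

\section{Intuition behind the proof}\label{sec:intuition}

At $x=2$, Lemma~\ref{axes} says only that a sum of $2^n$ terms $\pm1$ is at most
$2^n$. For a graph, it bounds the number of acyclic or of strongly connected
orientations by the number of all orientations. Doubling the elements leaves the
value at $(2,0)$ unchanged, so for $M=U_{n,r}^{(2)}$ we have
$$T_M(2,0)T_M(0,2)\leqslant 2^n\cdot4^n=8^n.$$
For the best $r$, on the other hand, $T_M(1,1)^2$ is $9^n$ up to a polynomial
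factor.

The terms $2^j\binom nj$ have consecutive ratios $2(n-j+1)/j$. So if $3$ divides
$n$, then the best rank is $r=2n/3$, and we recover exactly the family of
\cite{BCCP}. The bound $8^n$ even suffices for the smallest counter-example given
there, $M=U^{(2)}_{33,22}$. Indeed, $\binom{33}{22}=193536720>1.9\cdot10^8$ and
$2^{55}<3.61\cdot10^{16}$, so
$$T_M(1,1)^2=2^{44}\binom{33}{22}^2>2^{99}=8^{33}.$$

The argument also shows what is special about pairs. With $k$ parallel copies of
each element, it compares $x^{k+1}/(x-1)$ with $(k+1)^2$, and the only positive
integer with $2^{k+1}<(k+1)^2$ is $k=2$. The same comparison occurs, in the
opposite direction, in the reductions of parallel classes in \cite{CX} and, for
$x=2$, in \cite{KMM}.

\section{Concluding remarks}\label{sec:remarks}

Uniform matroids were used only because they have many bases. As a result, the
matroids in Theorem~\ref{main} can be chosen representable over any prescribed
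field. Over an infinite field, $U^{(2)}_{n,r}$ is already representable. Over
$\mathbb F_q$, choose $r$ as before and take a uniformly random $r\times n$
matrix. Any given $r$ columns are independent with probability
$$\prod_{i=1}^r(1-q^{-i})\geqslant
\frac12\Bigl(1-\sum_{i\geqslant2}2^{-i}\Bigr)=\frac14.$$
So some matrix has a column matroid of rank $r$ with at least $\frac14\binom nr$
bases. Replacing its zero columns by nonzero ones destroys no basis and gives a
loopless matroid $N$. Writing each column twice represents $N^{(2)}$, which has at
least $3^n/(4(n+1))$ bases. The last step of the proof now applies with
$16(n+1)^2$ in place of $(n+1)^2$.

In particular, there are binary counter-examples for every $x\in[0,x_0)$. This
random construction does not provide graphic matroids, so it does not decide the
original conjecture for graphs.

\end{document}
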